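\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm,cite}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prob}[thm]{Problem}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\cA}{\mathcal A}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator*{\Res}{Res}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\numberwithin{equation}{section}

\begin{document}

\begin{center}
{\Large\bf $q$-Analogues of the Calabi--Yau supercongruences\\[5pt]
of Van Hamme and Rodriguez-Villegas,\\[5pt]
and a $q$-deformation of their modular side}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vskip 0.7cm \noindent{\small{\bf Abstract.}}
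Rodriguez-Villegas found fourteen supercongruences modulo $p^3$ between truncated ${}_4F_3$ series and the coefficients $a_p$ of newforms of weight $4$. We give $q$-analogues of all of them. In the first case the sum is
$$
S_N(q)=\sum_{k=0}^{N-1}\frac{(q;q^2)_k^4}{(q^2;q^2)_k^4}\,q^{2k},
$$
and we show that $S_{nM}(q)\equiv S_n(q)S_M(q^{n^2})\pmod{\Phi_n(q)^3}$ for odd $n$ and all $M$, which settles three conjectures of Guo. To each of the fourteen forms we attach a pair $\cL(q)$ of power series in $q-1$ with rational coefficients. For every prime $p>5$ this pair converges on the open $p$-adic unit disc, and
$$
F_p\,\cL(q)\equiv S_p(q)\,\cL(q^{p^2})\pmod{[p]^3},
$$
where $F_p$ is a constant matrix with characteristic polynomial $T^2-a_pT+p^3$. This leads to an explicit formula for the $q$-unit root sought by Guo and Zudilin. The corresponding Dwork-type congruence holds modulo $[p^r]^2$, and the square cannot be replaced by a cube. The main theorems are proved in every even rank, and we also obtain congruences modulo $\Phi_n(q)^5$ and $\Phi_n(q)^6$.

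\vskip 3mm \noindent {\it Keywords}: $q$-supercongruences, basic hypergeometric series, rigid Calabi--Yau threefolds, modular forms, unit root, Habiro gluing

\vskip 3mm \noindent {\it 2020 Mathematics Subject Classifications}: Primary 11B65, Secondary 11F33, 11S80, 33D15

\section{Introduction}
In 1997, Van Hamme \cite[(M.2)]{Hamme} predicted that, for odd primes $p$,
\begin{align}
\sum_{k=0}^{p-1}\frac{(\frac12)_k^4}{k!^4}\equiv a_p\pmod{p^3}, \label{eq:M2}
\end{align}
where $(a)_k=a(a+1)\cdots(a+k-1)$ and $a_p$ is the $p$-th coefficient of $\eta(2\tau)^4\eta(4\tau)^4$. Kilbourn \cite{Kilbourn} confirmed this. Rodriguez-Villegas \cite{RV} found that \eqref{eq:M2} is one of fourteen congruences
\begin{align}
\sum_{k=0}^{p-1}\frac{(\alpha_1)_k(\alpha_2)_k(1-\alpha_1)_k(1-\alpha_2)_k}{k!^4}\equiv a_p\pmod{p^3}\qquad(p>5). \label{eq:RV}
\end{align}
Here either $\alpha_1,\alpha_2\in\{\frac12,\frac13,\frac14,\frac16\}$, or $(\alpha_1,\alpha_2)$ is one of $(\frac15,\frac25)$, $(\frac18,\frac38)$, $(\frac1{10},\frac3{10})$, $(\frac1{12},\frac5{12})$, and $a_p$ is the coefficient of the weight $4$ newform of a rigid Calabi--Yau threefold. McCarthy \cite{McCarthy} treated the case $(\frac15,\frac25)$, and Long, Tu, Yui and Zudilin \cite{LTYZ} proved all fourteen.

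We write $(a;q)_k=(1-a)(1-aq)\cdots(1-aq^{k-1})$ and $[n]=(1-q^n)/(1-q)$. The $n$-th cyclotomic polynomial is $\Phi_n(q)$, and $\langle a\rangle_n$ is the residue of $a$ modulo $n$ in $\{0,\ldots,n-1\}$.

Guo and Zeng \cite{GZeng} found $q$-analogues of similar congruences for sums with two or three Pochhammer symbols in the numerator; see also \cite{GPZ,GZu2}. A large literature has followed, much of it based on the creative microscoping of Guo and Zudilin \cite{GZu1}. These proofs start from a summation or transformation formula for the series. No such formula is known to produce the numbers $a_p$ in \eqref{eq:RV}, and thirteen of the fourteen forms have no complex multiplication.

One step in \cite{LTYZ} is a factorization, modulo $p^3$, of the sum of $p^{r+1}$ terms into the sums of $p$ and $p^r$ terms. Responding to a question in \cite{GZu1}, Guo \cite[Conjecture 4.1]{Guo} proposed a $q$-version of this for \eqref{eq:M2}: for odd $n>1$, modulo $\Phi_n(q)^3$,
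\begin{align}
\sum_{k=0}^{n^{r+1}-1}\frac{(q;q^2)_k^4}{(q^2;q^2)_k^4}q^{2k}
\equiv\sum_{k=0}^{n-1}\frac{(q;q^2)_k^4}{(q^2;q^2)_k^4}q^{2k}
\cdot\sum_{k=0}^{n^r-1}\frac{(q^{n^2};q^{2n^2})_k^4}{(q^{2n^2};q^{2n^2})_k^4}q^{2n^2k}. \label{eq:guo}
\end{align}
He also stated two variants \cite[Conjectures 4.2 and 4.3]{Guo}. To our knowledge all three have remained open. (The substitution $q\mapsto q^{n^2}$ is familiar from congruences for $q$-binomial coefficients and $q$-Ap\'ery numbers \cite{Straub}.) Our first goal is to prove them, as special cases of a theorem which covers the fourteen series and their counterparts of any even rank.

The modular form is not visible in \eqref{eq:guo}. If $S_N(q)$ denotes the sum of the first $N$ terms and $p\nmid a_p$, then $S_{p^r}(1)/S_{p^{r-1}}(1)$ tends to the $p$-adic unit root $\gamma_p$ of $T^2-a_pT+p^3$; see \cite{Dwork69,LTYZ,RRV}. Guo and Zudilin \cite[Section 4]{GZu3} suggested that there are congruences
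\begin{align}
S_{n^r}(q)\equiv\omega(q)\,S_{n^{r-1}}(q^n) \label{eq:omega}
\end{align}
modulo products of cyclotomic polynomials, with a ``$q$-unit root'' $\omega(q)$ whose form they left open. They hoped that this would lead to a $q$-deformation of the modular form and of the cohomology of the threefold. Our second goal is to construct such a deformation and to determine $\omega(q)$.

The closest earlier work on this second question is that of Garoufalidis and Wheeler \cite{GW}, which builds on \cite{GSWZ,Shirai}. They expand a basic hypergeometric series with a variable argument $\lambda$ at roots of unity, and prove that the expansions are glued $p$-adically by Frobenius. We take the form of our gluing statement from them, together with the idea of comparing the $q$-summand with the classical one. Their theorem concerns the smooth family, where $\lambda(1-\lambda)$ is inverted. It does not reach the singular fibre $\lambda=1$, which carries the modular forms and the supercongruences. Kartik and Smirnov \cite{KS} have given $q$-deformations of Dwork's congruences, also with a variable argument, modulo the first power of $[p^r]$.

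\section{The main results}
Throughout, $s\ge2$, and $\alpha_1,\ldots,\alpha_{2s}$ are rational numbers in $(0,1)$ with a common denominator $m$. As in \cite{RRV}, we assume that multiplication by any integer prime to $m$ permutes them modulo $1$. We number them so that $\alpha_{s+i}=1-\alpha_i$. Put
$$
A_k(q)=\prod_{i=1}^{2s}\frac{(q^{m\alpha_i};q^m)_k}{(q^m;q^m)_k},\qquad
S_N^{(c)}(q)=\sum_{k=0}^{N-1}A_k(q)\,q^{mck}\quad(1\le c\le s-1),
$$
and write $A_k=A_k(1)$ and $S_N=S_N^{(1)}$. The choices with $s=2$ are exactly the {\it fourteen cases} of \eqref{eq:RV}, and for these we take the least possible $m$.

If $\gcd(j,m)=1$, then $\Phi_j(q)$ divides $(q^{m\alpha_i};q^m)_k$ at least $\lfloor k/j\rfloor$ times and $(q^m;q^m)_k$ exactly that often. Hence the denominator of $A_k(q)$ is a product of polynomials $\Phi_j(q)$ with $\gcd(j,m)>1$. In particular, $A_k(q)\in\Z_p[[q-1]]$ when $p\nmid m$.

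\begin{thm}\label{thm:factor}
Let $n$ be a positive integer prime to $m$. There are polynomials $C_{cb}(q)\in\Q[q]$, independent of $M$, such that for all $M\ge1$ and $1\le c\le s-1$,
\begin{align}
S_{nM}^{(c)}(q)\equiv\sum_{b=1}^{s-1}C_{cb}(q)\,S_M^{(b)}(q^{n^2})\pmod{\Phi_n(q)^{s+1}}. \label{eq:factor}
\end{align}
\end{thm}

For $s=2$ there is only one coefficient, and it is found by taking $M=1$.

\begin{cor}\label{cor:14}
In each of the fourteen cases, for all $n$ prime to $m$ and all $M\ge1$,
\begin{align}
S_{nM}(q)\equiv S_n(q)\,S_M(q^{n^2})\pmod{\Phi_n(q)^3}. \label{eq:14}
\end{align}
In particular, Conjectures {\rm4.1--4.3} of {\rm\cite{Guo}} are true.
\end{cor}

A reflection symmetry gives higher powers. Mortenson conjectured an analogue of \eqref{eq:M2} modulo $p^5$, with sixth powers and a form of weight $6$ (see \cite{OSZ}). The first congruence below is related to that conjecture as \eqref{eq:guo} is to \eqref{eq:M2}.

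\begin{thm}\label{thm:high}
Let $n>1$ be odd, let $M\ge1$, and put
$$
X_N(q)=\sum_{k=0}^{N-1}\frac{1+q^{4k+1}}{1+q}\,\frac{(q^2;q^4)_k^6}{(q^4;q^4)_k^6}\,q^{4k},\qquad
Y_N(q)=\sum_{k=0}^{N-1}[4k+1]\frac{(q;q^2)_k^8}{(q^2;q^2)_k^8}\,q^{2k}.
$$
Then
\begin{align}
X_{nM}(q)&\equiv X_n(q)\,X_M(q^{n^2})\pmod{\Phi_n(q)^5}, \label{eq:five}\\
Y_{nM}(q)&\equiv Y_n(q)\,Y_M(q^{n^2})\pmod{\Phi_n(q)^6}. \label{eq:six}
\end{align}
\end{thm}

We turn to the modular side. For a polynomial $f(x)$, define
$$
\Delta f(x)=f(x+1)\prod_{i=1}^{2s}(x+\alpha_i)-x^{2s}f(x).
$$
These are the weights for which the classical sum telescopes:
\begin{align}
\sum_{k=0}^{N-1}A_k\,\Delta f(k)=N^{2s}A_Nf(N). \label{eq:tel}
\end{align}
The leading term of $\Delta x^j$ is $(j+s)x^{j+2s-1}$. So every polynomial can be written uniquely as
\begin{align}
f=\pi f+\Delta\sigma f, \label{eq:red}
\end{align}
where $\sigma f$ is a polynomial and $\pi f$ lies in the space $V$ of polynomials of degree at most $2s-2$. Let $B(x)=x^{-s}(1+b_1x^{-1}+\cdots)$ be the unique formal solution of
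$$
B(x+1)=B(x)\prod_{i=1}^{2s}\frac{x+\alpha_i}{x+1},
$$
and let $\rho(f)$ be the coefficient of $x^{-1}$ in $B(x)f(x)$. With $\delta g(x)=g(x+1)-g(x)$ we have $B\,\Delta f=\delta(x^{2s}Bf)$, and so $\rho\Delta=0$. Put
$$
\cH=\{f\in V:\rho(f)=0\}.
$$
This is a $\Q$-space of dimension $2s-2$, because $\rho(x^j)=0$ for $j<s-1$ and $\rho(x^{s-1})=1$. The same definitions make sense for any $2s$ parameters with sum $s$, and the $b_k$ are polynomials in those parameters.

Let $\zeta$ be a root of unity of order $n$ prime to $m$. We show in Section 3 that there is a unique $G_\zeta^{(c)}\in\Q(\zeta)[x][[q-\zeta]]$ with
\begin{align}
\sum_{k=nl}^{nl+n-1}A_k(q)\,q^{mck}=A_l\,G_\zeta^{(c)}(l)\qquad(l=0,1,2,\ldots), \label{eq:block}
\end{align}
and that $\rho(G_\zeta^{(c)})=0$. Here linear maps act on power series coefficientwise. We can therefore define
$$
\cL_\zeta^{(c)}(q)=\pi G_\zeta^{(c)}\in\cH\otimes\Q(\zeta)[[q-\zeta]].
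$$
No prime enters this definition. The next theorem says that these series are nevertheless linked by a Frobenius map at every prime $p\ge5$ not dividing $m$.

For such $p$, let $H_p$ be the finite hypergeometric sum of Beukers, Cohen and Mellit \cite{BCM} with parameters $(\alpha_i)$ and $(1,\ldots,1)$ and argument $1$. In terms of the $p$-adic gamma function (see \cite[Section 2]{CKR}),
\begin{align}
H_p=\frac1{1-p}\sum_{k=0}^{p-2}(-p)^{\nu_k}\prod_{i=1}^{2s}
\frac{\Gamma_p(\{\alpha_i-\frac{k}{p-1}\})}{\Gamma_p(\alpha_i)\,\Gamma_p(1-\frac{k}{p-1})}, \label{eq:Hp}
\end{align}
where $\{\cdot\}$ is the fractional part and $\nu_k$ is the number of $i$ with $\alpha_i<k/(p-1)$. Put $\chi(p)=(-1)^{\langle-\alpha_1\rangle_p+\cdots+\langle-\alpha_s\rangle_p}$.

\begin{thm}\label{thm:glue}
Let $p\ge5$ be a prime with $p\nmid m$. There is an automorphism $F_p$ of $\cH\otimes\Q_p$ with
$$
\tr F_p=H_p-\chi(p)p^{s-1},\qquad \det F_p=p^{(2s-1)(s-1)},
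$$
such that the following holds for $1\le c\le s-1$ and every root of unity $\zeta\in\C_p$ of order prime to $mp$.
\begin{itemize}
\item[\rm(i)] The series $\cL_\zeta^{(c)}(q)$ converges on the disc $|q-\zeta|_p<1$.
\item[\rm(ii)] If $\zeta'$ has order $p^r$, then the Taylor series of $F_p^r\cL_\zeta^{(c)}(q)$ at $q=\zeta\zeta'$ is $\cL_{\zeta\zeta'}^{(c)}(q)$.
\end{itemize}
\end{thm}

In the fourteen cases $\cH$ has the basis $1$, $x^2-b_1x$. We write $\cL=\cL_1^{(1)}$ in this basis as a column with entries $u(q),v(q)\in\Q[[q-1]]$. For the series in \eqref{eq:guo}, for instance, $b_1=-\frac12$ and
$$
u(q)=1-\frac{\log^4q}{960}+\cdots,\qquad v(q)=-\frac{\log^2q}{3}-\frac{\log^4q}{45}+\cdots.
$$
By \cite[Theorem 2 and Section 3.2]{LTYZ}, in the fourteen cases
\begin{align}
H_p=a_p+\chi(p)\,p\qquad(p>5). \label{eq:LTYZ}
\end{align}
Together with the preceding results this gives a $q$-analogue of \eqref{eq:RV} for all these primes.

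\begin{cor}\label{cor:hecke}
In each of the fourteen cases and for each prime $p>5$, the matrix $F_p$ has characteristic polynomial $T^2-a_pT+p^3$. For all $r\ge1$,
\begin{align}
F_p^r\,\cL(q)\equiv S_{p^r}(q)\,\cL(q^{p^{2r}})\pmod{\Phi_{p^r}(q)^3} \label{eq:hecke}
\end{align}
in the ring of analytic functions on $|q-1|_p<1$.
\end{cor}

When $p\nmid a_p$, one linear combination of $u$ and $v$ has integral coefficients, and it gives the $q$-unit root.

\begin{thm}\label{thm:unit}
In each of the fourteen cases, let $p>5$ be a prime with $p\nmid a_p$, and let $\gamma_p$ be the unit root of $T^2-a_pT+p^3$. There is a unique $\kappa_p\in\Q_p$ with $(1,\kappa_p)F_p=\gamma_p(1,\kappa_p)$. The series $\Omega(q)=u(q)+\kappa_pv(q)$ lies in $1+(q-1)^2\Z_p[[q-1]]$, and for all $r\ge1$ we have, in $\Z_p[[q-1]]$,
\begin{align}
S_{p^r}(q)&\equiv\gamma_p^r\,\frac{\Omega(q)}{\Omega(q^{p^{2r}})}\pmod{\Phi_{p^r}(q)^3}, \label{eq:unit1}\\
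S_{p^r}(q)&\equiv\gamma_p\,\frac{\Omega(q)}{\Omega(q^p)}\,S_{p^{r-1}}(q^p)\pmod{[p^r]^2}. \label{eq:unit2}
\end{align}
\end{thm}

Since $\gamma_p\equiv a_p\pmod{p^3}$, the case $r=1$, $q=1$ of \eqref{eq:unit1} is \eqref{eq:RV}. By \eqref{eq:unit2}, the function in \eqref{eq:omega} for $n=p$ is $\omega(q)=\gamma_p\Omega(q)/\Omega(q^p)$.

At $q=1$, Roberts and Rodriguez Villegas \cite{RRV} predicted the modulus $p^{3r}$, so one might expect a cube in \eqref{eq:unit2}. Our last result shows that, for every $n$, a congruence \eqref{eq:omega} exists with squares and none exists with cubes.

\begin{thm}\label{thm:sharp}
In each of the fourteen cases, let $n>1$ be prime to $m$, and put $\omega_r(q)=S_{n^r}(q)/S_{n^{r-1}}(q^n)$ for $r\ge1$. The denominator of $\omega_r(q)$ is prime to $\Phi_{n^j}(q)$ for $1\le j\le r$, and
$$
\omega_{r+1}(q)\equiv\omega_r(q)\pmod{\Phi_n(q)^2\Phi_{n^2}(q)^2\cdots\Phi_{n^r}(q)^2}.
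$$
However, $\omega_2(q)\not\equiv\omega_1(q)\pmod{\Phi_n(q)^3}$.
\end{thm}

\section{Proof of Theorem \ref{thm:factor}}
Let $\zeta$ be a primitive $n$-th root of unity and $K=\Q(\zeta)$. Put
$$
q=\zeta e^{h/(mn)},\qquad t=q^m,\qquad \xi=\zeta^m,
$$
so that $t^n=e^h$ and $\Q[q]/\Phi_n(q)^j=K[[h]]/h^j$. Let $\mu_i=\langle-\alpha_i\rangle_n$ and $\beta_i=(\alpha_i+\mu_i)/n$. Then $0<\beta_i<1$, $m\beta_i\in\Z$ and $n\beta_i\equiv\alpha_i\pmod1$. Hence $(\beta_i)$ is a rearrangement of $(\alpha_i)$, and
\begin{align}
\sum_i\beta_i=s,\qquad \sum_i\mu_i=s(n-1). \label{eq:sums}
\end{align}
Define
$$
R(z)=\prod_{i=1}^{2s}\frac{1-t^{-\mu_i}e^{\beta_ih}z}{1-tz},\qquad
\phi(x)=\prod_{i=1}^{2s}\frac{x+1}{x+\beta_i}\cdot\prod_{j=0}^{n-1}R(t^je^{hx}).
$$
Then $A_{k+1}(q)/A_k(q)=R(t^k)$, and $\phi(l)$ is the ratio of consecutive terms of the sequence $A_{nl}(q)/A_l$. Put $\theta(y)=(e^y-1)/y$. Using $t^n=e^h$, we can write
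\begin{align}
\phi(x)=\prod_{i=1}^{2s}\Bigg(\frac{\theta(h(x+\beta_i))}{\theta(h(x+1))}
\prod_{j=1}^{n-1}\frac{1-t^je^{h(x+\beta_{ij})}}{1-t^je^{hx}}\Bigg), \label{eq:phi}
\end{align}
where $\beta_{ij}=\beta_i$ for $j<n-\mu_i$ and $\beta_{ij}=\beta_i-1$ otherwise.

In the next two lemmas the $\mu_i$ stay fixed, but $\beta$ is a variable point of the hyperplane $\sum\beta_i=s$. Let $K[\beta]$ be the ring of polynomial functions on this hyperplane. We put $y=hx$ and regard $\cR=K[\beta][[h,y]]$ as a subring of $K[\beta][x][[h]]$. It consists of the series whose coefficient of $h^j$ has degree at most $j$ in $x$. Two kinds of congruence will occur. Reduction {\it modulo $h\cR$} sets $h=0$ with $y$ fixed, whereas a congruence {\it modulo $h^j$} is taken in the larger ring, with $x$ fixed.

\begin{lem}\label{lem:g}
There are unique $g_0,\ldots,g_{n-1}\in K[\beta][x][[h]]$ with
\begin{align}
g_0(0)=1,\qquad g_0(x+1)=\phi(x)g_0(x),\qquad g_{j+1}(x)=R(t^je^{hx})g_j(x). \label{eq:rec}
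\end{align}
They belong to $\cR$, and
\begin{align}
g_j\equiv\theta(ny)^{-s}\,\frac{P(\xi^je^y)}{P(1)}\pmod{h\cR},\quad\text{where}\quad
P(z)=\prod_{i=1}^{2s}(\xi z;\xi)_{n-1-\mu_i}. \label{eq:lead}
\end{align}
\end{lem}
\begin{proof}
By \eqref{eq:phi}, we have $\phi\in1+h\cR$ and $\log\phi\equiv h\psi(y)\pmod{h^2\cR}$, where
\begin{align*}
\psi(y)&=\frac{d}{dy}\sum_i\Big((\beta_i-1)\log\theta(y)+\sum_{j=1}^{n-1}\beta_{ij}\log(1-\xi^je^y)\Big)\\
&=\frac{d}{dy}\log\big(\theta(ny)^{-s}P(e^y)\big).
\end{align*}
The second line uses $\theta(y)\prod_{j=1}^{n-1}(1-\xi^je^y)=n\theta(ny)$ and \eqref{eq:sums}. The polynomial solution of $\delta f=x^k$ with $f(0)=0$ has leading term $x^{k+1}/(k+1)$. Hence the solution of $\delta f=\log\phi$ with $f(0)=0$ lies in $y\cR$ and is congruent to $\int_0^y\psi$ modulo $h\cR$. Its exponential is $g_0$, and \eqref{eq:lead} holds for $j=0$.

For $j\le n-2$, the series $R(t^je^y)$ lies in $\cR$ and reduces to $P(\xi^{j+1}e^y)/P(\xi^je^y)$. This gives the other cases. Uniqueness holds because \eqref{eq:rec} determines the values at $x=0,1,2,\ldots$.
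\end{proof}

Put
$$
G_c(x)=\sum_{j=0}^{n-1}(t^je^{hx})^c\,g_j(x).
$$
When $\beta$ has its original value, \eqref{eq:rec} gives $A_{nl+j}(q)=A_lg_j(l)$. So $G_c$ is then the series $G_\zeta^{(c)}$ of \eqref{eq:block}.

The next lemma is proved by summing the residues of a rational function, a device used for $q=1$ in \cite{LTYZ,OSZ}. The specialization of the parameters to powers of $q$ is in the spirit of \cite{GZu1}.

\begin{lem}\label{lem:res}
For $1\le c\le s-1$ we have $\rho(G_c)=0$, where $\rho$ is formed with the parameters $\beta$.
\end{lem}
\begin{proof}
Every coefficient of $\rho(G_c)$ lies in $K[\beta]$, and integer points are Zariski dense in the hyperplane. So we may assume that all $\beta_i$ are integers. Put $e_i=n\beta_i-\mu_i$, so that $\sum e_i=s$. With the usual meaning of negative indices,
$$
B(x)=\prod_i(x+1)_{\beta_i-1}\qquad\text{and}\qquad T(z)=\prod_i(tz;t)_{e_i-1}
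$$
are rational functions of degree $-s$. The expansion of the first at infinity is the series that defines $\rho$, and the second satisfies $T(tz)=R(z)T(z)$.

The function $T(e^{hx})$ is a product of factors $(1-t^ke^{hx})^{\pm1}$. Those with $k=nv$ are $(1-e^{h(x+v)})^{\pm1}$, and they correspond bijectively to the factors $(x+v)^{\pm1}$ of $B(x)$. The others are units at $h=0$. Hence $h^sT(e^{hx})/B(x)$ is a unit of $K[x][[h]]$, and it is holomorphic for bounded $x$ and small complex $h$. It satisfies the recurrence for $g_0$. Therefore
\begin{align}
T(t^je^{hx})=\kappa(h)B(x)g_j(x)\qquad(0\le j<n) \label{eq:T}
\end{align}
with $\kappa(h)\ne0$ independent of $x$ and $j$.

Since $1\le c\le s-1$, the differential $z^{c-1}T(z)\,dz$ is regular at $0$ and $\infty$. Its poles are among the points $t^k$ with $0\le k\le\max|e_i|$. Fix $L>\max|e_i|+\max|\beta_i|$, and let $h\neq0$ be small. The $n$ maps $x\mapsto t^je^{hx}$ send the disc $|x|\le L$ injectively to disjoint regions, whose interiors contain all these poles. By the residue theorem and \eqref{eq:T},
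$$
\oint_{|x|=L}B(x)G_c(x)\,dx=0.
$$
Expanding in powers of $h$ gives the lemma.
\end{proof}

\begin{proof}[Proof of Theorem {\rm\ref{thm:factor}}]
From now on $\beta$ has its original value and $\cR=K[[h,y]]$. Apply the two lemmas at the root of unity $1$, and then replace $q$ by $q^{n^2}=e^{nh/m}$. This produces $E_1,\ldots,E_{s-1}\in\cR$ with
$$
A_l(q^{n^2})q^{mn^2bl}=A_lE_b(l),\qquad E_b\equiv\theta(ny)^{-s}e^{bny}\pmod{h\cR},\qquad\rho(E_b)=0.
$$
By Vandermonde's determinant, the $E_b$ form a $K[[h]]$-basis of $\cR/y^{s-1}\cR$.

By \eqref{eq:sums}, the polynomial $P$ has degree $s(n-1)$. So all exponents in $z^cP(z)$ lie between $1$ and $sn-1$. Summing over $z=\xi^je^y$ keeps only the exponents $n,2n,\ldots,(s-1)n$. Thus \eqref{eq:lead} gives
\begin{align}
G_c\equiv\sum_{b=1}^{s-1}\kappa_{cb}E_b\pmod{h\cR}\qquad(\kappa_{cb}\in K). \label{eq:span}
\end{align}
Write the difference as $hW$, and expand $W$ in the basis $(E_b)$ modulo $y^{s-1}$. We obtain $C_{cb}\in K[[h]]$ with
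$$
G_c-\sum_bC_{cb}E_b\in hy^{s-1}\cR.
$$
This element is congruent to $\kappa h^sx^{s-1}$ modulo $h^{s+1}$, for some $\kappa\in K$. It is killed by $\rho$, while $\rho(x^{s-1})=1$. Hence $\kappa=0$, that is,
\begin{align}
G_c(x)\equiv\sum_bC_{cb}E_b(x)\pmod{h^{s+1}}. \label{eq:key}
\end{align}
Now put $x=l$, multiply by $A_l$, and sum over $0\le l<M$.
\end{proof}

\begin{proof}[Proof of Corollary {\rm\ref{cor:14}}]
For $s=2$, putting $x=0$ in \eqref{eq:key} gives $C_{11}\equiv S_n(q)$. This proves \eqref{eq:14}, and hence \eqref{eq:guo}.

Conjecture 4.2 of \cite{Guo} is \eqref{eq:guo} with all three upper limits halved. It follows on taking $M=(n^r+1)/2$, since $\Phi_n(q)^4$ divides the $k$-th term whenever $\langle k\rangle_n>(n-1)/2$.

Conjecture 4.3 asserts that both versions hold modulo $\Phi_n(q)^2$ with $q^n$ in place of $q^{n^2}$. In all fourteen cases,
$$
A_k(e^{w/m})e^{kw}=\prod_{i=1}^4\prod_{j=0}^{k-1}\frac{\sinh((j+\alpha_i)w/2)}{\sinh((j+1)w/2)}.
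$$
As $0<\alpha_i<1$, it follows that
\begin{align}
S_M(e^{w/m})=S_M(1)-d_Mw^2+O(w^4),\quad\text{with $d_M>0$ for $M\ge2$}. \label{eq:even}
\end{align}
Thus $S_M(q^{n^2})\equiv S_M(1)\equiv S_M(q^n)\pmod{\Phi_n(q)^2}$, which proves Conjecture 4.3.
\end{proof}

\section{Proof of Theorem \ref{thm:high}}
We keep the notation of Section 3, with all $\alpha_i=\frac12$ and $m=4$. Then $\beta_i=\frac12$, $\mu_i=\mu=(n-1)/2$ and $q^n=e^{h/4}$. Write $f^*(x)=f(-\frac12-x)$.

\begin{lem}\label{lem:sym}
We have $G_c^*\equiv q^{s-2c}G_{s-c}\pmod{h^{2s}}$.
\end{lem}
\begin{proof}
For $j>\mu$, the series $g_j$ has the factor $(1-e^{h(x+1/2)})^{2s}$, so we may ignore it. For $0\le j\le\mu$, put $Z_j=q^{2j}e^{hx/2}$ and $w_j=Z_j^sg_j$. These are units of $K[x][[h]]$, and
$$
G_c\equiv\sum_{j=0}^{\mu}w_jZ_j^{2c-s}\pmod{h^{2s}},\qquad Z_{\mu-j}^*=\frac1{qZ_j}.
$$
It is therefore enough to show that $c_j=w_{\mu-j}^*/w_j$ equals $1$.

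Let $\widetilde R(z)=q^{2s}R(z)=\big(q(1-q^2z)/(1-q^4z)\big)^{2s}$. By \eqref{eq:rec},
$$
w_{j+1}(x)=\widetilde R(t^je^{hx})w_j(x),\qquad w_0(x+1)=\Theta(x)w_\mu(x),
$$
where
$$
\Theta(x)=\Big(\frac{x+1}{x+1/2}\Big)^{2s}\prod_{j=\mu}^{n-1}\widetilde R(t^je^{hx}).
$$
We have $\widetilde R(z)\widetilde R(z')=1$ whenever $zz'=q^{-6}=t^{\mu-1}e^{-h/2}$. This gives $c_{j+1}=c_j$. On pairing $j$ with $\mu+n-1-j$, it also gives $\Theta(x)\Theta(-\frac32-x)=1$, and so $c_0(x+1)=c_\mu(x)$. Hence all $c_j$ are equal to one series $c_0$, which is independent of $x$. Since $c_0c_\mu^*=1$, we have $c_0=\pm1$. Its value at $h=0$ is
$$
\zeta^{2s\mu}\Big(\frac{(\xi^{-\mu};\xi)_\mu}{(\xi;\xi)_\mu}\Big)^{2s}=\zeta^{2s\mu}\xi^{-s\mu(\mu+1)},
$$
which has odd order. Thus $c_0=1$.
\end{proof}

\begin{proof}[Proof of Theorem {\rm\ref{thm:high}}]
Let $(s,\varepsilon)=(3,1)$ or $(4,-1)$, and put
$$
G=G_1+\varepsilon q^{s-2}G_{s-1},\qquad E=E_1+\varepsilon q^{(s-2)n^2}E_{s-1}.
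$$
Lemma \ref{lem:sym}, used at $\zeta$ and at $1$, gives $G^*\equiv\varepsilon G$ and $E^*\equiv\varepsilon E$ modulo $h^{2s}$. By \eqref{eq:span}, we have $G\equiv\sum\kappa_bE_b\pmod{h\cR}$ with $\kappa_b\in K$. On $\cR/h\cR$ the involution $*$ is $y\mapsto-y$, and it exchanges $E_b$ and $E_{s-b}$. The $E_b$ are independent modulo $(h,y^{s-1})$, so $\kappa_{s-b}=\varepsilon\kappa_b$. In both cases this means that $G-\kappa_1E\in h\cR$.

We claim that $C=G(0)/E(0)$ lies in $\kappa_1+hK[[h]]$. For $s=3$ this holds because $E(0)$ is a unit. For $s=4$, the series $E(0)$ has a simple zero. The coefficient of $h$ in $G-\kappa_1E$ is then a constant which changes sign under $*$, so it vanishes, and the claim follows.

Thus $G-CE\in h\cR$. For $j\le s+1$, its coefficient of $h^j$ is a polynomial $f$ with
$$
\deg f\le s,\qquad f^*=\varepsilon f,\qquad f(0)=0,\qquad\rho(f)=0.
$$
The first three conditions make $f$ a constant multiple of $x(x+\frac12)$ if $s=3$, and of $x(x+\frac14)(x+\frac12)$ if $s=4$. These polynomials are monic of degree $s-1$, so the last condition forces $f=0$. Hence
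$$
G(x)\equiv G(0)\,E(x)/E(0)\pmod{h^{s+2}}.
$$
Put $x=l$, multiply by $A_l/(1+\varepsilon q^{s-2})$, and sum over $l<M$. For $s=3$ this is \eqref{eq:five}. For $s=4$ it is \eqref{eq:six} in the variable $q^2$, expanded at the primitive $n$-th root of unity $\zeta^2$.
\end{proof}

\section{Proof of Theorem \ref{thm:glue}}
Fix a prime $p\ge5$, and normalize $|p|=1/p$. We obtain $F_p$ from the operator that sums a sequence over blocks of length $p$. The use of a completely continuous operator and its trace goes back to Dwork \cite{Dwork60}; here the operator acts on functions of the summation index.

Let $\cA$ be either $\Q_p$ or the algebra of analytic functions on a closed disc in $\C_p$, with the supremum norm. Let $\cO$ and $\cO_0$ be the Banach algebras of power series in $x$ over $\cA$ which converge for $|x|\le p^{1/3}$ and $|x|\le1$, respectively. Their elements are determined by their values at $x=0,1,2,\ldots$. Call a series $\sum\phi_j(px)^j$ {\it admissible} if $|\phi_j|\le1$ for all $j$ and $|\phi_0-1|\le1/p$. Admissible series form a multiplicative group, which is stable under translation of $x$ by $\Z_p$.

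\begin{lem}\label{lem:prod}
If $\phi$ is admissible, there is a unique $g\in\cO$ with $g(0)=1$ and $g(x+1)=\phi(x)g(x)$. It satisfies $\|g-1\|<1$ and depends continuously on the coefficients of $\phi$.
\end{lem}
\begin{proof}
Write $\log\phi=\sum c_j(px)^j$. Then $|c_0|\le1/p$, and logarithmic differentiation shows that $|jc_j|\le1$. Consider the primitive
$$
\Psi=\sum_{j\ge0}\frac{c_jp^jx^{j+1}}{j+1}.
$$
Its terms with $j=0,1$ have norm at most $p^{-1/3}$ in $\cO$. For $j\ge2$ we have $|j(j+1)|^{-1}\le p^{j/4}$, so the $j$-th term has norm at most $p^{(4-5j)/12}$. Hence $\Psi\in\cO$ and $\|\Psi\|\le p^{-1/3}$.

With $D=d/dx$ we have $\delta=DJ$, where $J=\sum_{j\ge0}D^j/(j+1)!$. Since $\|D^j/j!\|\le p^{-j/3}$ and $|j+1|^{-1}\le p^{j/4}$, we get $\|J-1\|<1$. So $J$ is an isometric automorphism of $\cO$, and $\Psi_1=J^{-1}\Psi$ satisfies $\delta\Psi_1=\log\phi$. As $p^{-1/3}<p^{-1/(p-1)}$, we may take $g=\exp(\Psi_1-\Psi_1(0))$. All the estimates are uniform in $\phi$, which gives continuity.
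\end{proof}

Until the end of Lemma \ref{lem:det}, let $\alpha_1,\ldots,\alpha_s$ be arbitrary elements of $\Z_p$, and let $\alpha_{s+i}=1-\alpha_i$. Put
$$
\mu_i=\langle-\alpha_i\rangle_p,\qquad \alpha_i'=(\alpha_i+\mu_i)/p,\qquad \chi=(-1)^{\mu_1+\cdots+\mu_s}.
$$
Then $\alpha_{s+i}'=1-\alpha_i'$. A prime on a symbol means that it is formed with $\alpha'$. Let $\lambda_0$ be the function attached by Lemma \ref{lem:prod} to the admissible series
$$
\prod_{i=1}^{2s}\frac{x+1}{x+\alpha_i'}\cdot\frac{(\alpha_i+px)_p}{(1+px)_p},
$$
and put $\lambda_k(x)=\lambda_0(x)\prod_i(\alpha_i+px)_k/(1+px)_k$ for $0\le k<p$. Define bounded operators $U,U_0:\cO_0\to\cO$ by
$$
Uf(x)=\sum_{k=0}^{p-1}\lambda_k(x)f(px+k),\qquad U_0f(x)=p^{2s}\lambda_0(x)f(px).
$$
The recurrence for $\lambda_0$ says that
\begin{align}
\lambda_{p-1}(x)\prod_i(px+p-1+\alpha_i)=p^{2s}\lambda_0(x+1)\prod_i(x+\alpha_i'). \label{eq:last}
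\end{align}
The sum defining $U\Delta f$ telescopes, and \eqref{eq:last} gives
\begin{align}
U\Delta=\Delta'U_0. \label{eq:inter}
\end{align}

In reducing $x^j$ as in \eqref{eq:red}, one divides successively by distinct positive integers not exceeding $j$. So the coefficients of $\pi x^j$ and $\sigma x^j$ are bounded by $|j!|^{-1}\le p^{j/4}$, whereas $x^j$ has norm $p^{j/3}$ in $\cO$. Thus $\pi$ and $\sigma$ extend to completely continuous maps $\cO\to\cO_0$, which depend continuously on $\alpha$. The identities \eqref{eq:red}, $\pi\Delta=0$ and $\sigma\Delta=1$ persist on $\cO$.

Let $F:V\otimes\Q_p\to V\otimes\Q_p$ be the restriction of $\pi'U$. By \eqref{eq:red} and \eqref{eq:inter},
\begin{align}
\pi'Uf=F\pi f\qquad(f\in\cO). \label{eq:piU}
\end{align}
We use the basis of $\cH$ formed by $\eta_j=x^j-\rho(x^j)x^{s-1}$, where $0\le j\le2s-2$ and $j\ne s-1$. Note that $\eta_j$ is monic of degree $j$.

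\begin{lem}\label{lem:det}
We have $\rho'F=\chi p^{s-1}\rho$. The resulting map $F:\cH\to\cH'$ has determinant $p^{(2s-1)(s-1)}$ in the bases $(\eta_j)$ and $(\eta_j')$.
\end{lem}
\begin{proof}
By continuity, we may assume that $\alpha_1,\ldots,\alpha_s$ are positive integers. Then so are $\alpha_1',\ldots,\alpha_s'$, and
$$
B(x)=\prod_{i=1}^s\frac{(x+1)(x+2)\cdots(x+\alpha_i-1)}{x(x-1)\cdots(x-\alpha_i+1)}.
$$
Let $o(k)$ be the number of $i\le s$ with $\alpha_i>k$; it is nonincreasing in $k$. The function $B$ has a pole of order $o(k)$ at each $k\ge0$, and a zero of order $o(k)$ at each $-k<0$. The quotient $B(px)/B'(x)$ lies in $\cO$, satisfies the recurrence for $\lambda_0$, and equals $\chi p^{-s}$ at $x=0$. Therefore
\begin{align}
B'(x)\,Uf(x)=\chi p^s\sum_{k=0}^{p-1}(Bf)(px+k). \label{eq:BU}
\end{align}

For $f\in\cO_0$, let $\Pi_f(\epsilon)$ be the sum over $k\in\Z$ of the polar parts of $(Bf)(k+\epsilon)$ at $\epsilon=0$. It is a combination of $\epsilon^{-1},\ldots,\epsilon^{-s}$, and it vanishes when $f$ is in the image of $\Delta$. For a polynomial $f$, its coefficient of $\epsilon^{-1}$ is $\rho(f)$. By \eqref{eq:BU},
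\begin{align}
\Pi'_{Ff}(\epsilon)=\chi p^s\,\Pi_f(p\epsilon)\qquad(f\in V). \label{eq:Pi}
\end{align}
The coefficient of $\epsilon^{-1}$ gives the first assertion.

For the second we use a pairing. If $f\in\cH$, then $Bf=\delta I_f$ for a Laurent series $I_f$ in $1/x$, unique up to a constant. For $f,g\in\cH$, let $\langle f,g\rangle$ be the coefficient of $x^{-1}$ in
$$
I_f(x)\,(Bg)(-x)=I_f(x)\big(I_g(1-x)-I_g(-x)\big).
$$
This does not depend on the constant, since $\rho(g)=0$. The coefficient of $x^{-1}$ in any Laurent series changes sign under $x\mapsto1-x$ and under $x\mapsto-x$, so the pairing is alternating. Leading terms show that $\langle\eta_i,\eta_j\rangle$ is $0$ for $i+j<2s-2$ and is $(-1)^{j-s}/(i-s+1)$ for $i+j=2s-2$. Hence the Pfaffian of the pairing in the basis $(\eta_j)$ is nonzero and independent of $\alpha$.

Let $L=\{f\in V:\Pi_f=0\}$. Then $L\subset\cH$ and $\dim L\ge s-1$, and $FL\subset L'$ by \eqref{eq:Pi}. For $f\in L$, partial fractions show that $I_f$ is a rational function with poles only at integers. From $\delta I_f=Bf$ we read off three facts:
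\begin{itemize}
\item $I_f$ is regular at every integer $k\le0$;
\item its pole at $k\ge1$ has order at most $o(k)$;
\item $I_f(-k+\epsilon)\equiv I_f(\epsilon)\pmod{\epsilon^{o(k)}}$ for $k\ge0$.
\end{itemize}
So $I_f(x)(Bg)(-x)$ has poles only at $x=-k\le0$, and summing its residues gives
\begin{align}
\langle f,g\rangle=\Res_{\epsilon=0}I_f(\epsilon)\,\Pi_g(-\epsilon)\qquad(f\in L,\ g\in\cH). \label{eq:pair}
\end{align}
In particular $L$ is isotropic, and so $\dim L=s-1$.

Let $f\in L$, and write $Uf=Ff+\Delta'w$ with $w\in\cO_0$. By \eqref{eq:BU}, the function
$$
\chi p^sI_f(px)-I'_{Ff}(x)-x^{2s}B'(x)w(x)
$$
has period $1$. It is a quotient of an element of $\cO_0$ by a polynomial, so it is constant. Its last term is $O(x^s)$ at $x=0$. Now \eqref{eq:Pi} and \eqref{eq:pair} yield
$$
\langle Ff,Fg\rangle'=p^{2s}\Res_{\epsilon=0}I_f(p\epsilon)\,\Pi_g(-p\epsilon)=p^{2s-1}\langle f,g\rangle\qquad(f\in L,\ g\in\cH).
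$$
Thus the alternating forms $\langle F\cdot,F\cdot\rangle'$ and $p^{2s-1}\langle\cdot,\cdot\rangle$ agree on $L\times\cH$, where $L$ is isotropic of half the dimension. They therefore have the same Pfaffian, which gives the stated determinant.
\end{proof}

We return to the parameters of Section 2, with $p\nmid m$. Then $\alpha'$ is a rearrangement of $\alpha$, so the primes on $\Delta$, $\pi$, $\rho$ and $\cH$ can be dropped. By Lemma \ref{lem:det}, the map $F$ is invertible and preserves $\cH\otimes\Q_p$. We define $F_p$ to be its restriction to this space. For integers $l\ge0$ we have $\lambda_k(l)=A_{pl+k}/A_l$, and so
\begin{align}
A_l\,Uf(l)=\sum_{k=pl}^{pl+p-1}A_kf(k). \label{eq:Ublock}
\end{align}

\begin{lem}\label{lem:trace}
The trace of $F$ on $V\otimes\Q_p$ is $H_p$.
\end{lem}
\begin{proof}
View $U$, $U_0$, $\pi U$ and $\sigma U$ as completely continuous endomorphisms of $\cO_0$ over $\Q_p$. We use the rule $\tr(ab)=\tr(ba)$, valid when $a$ is bounded and $b$ is completely continuous \cite{Serre}. By \eqref{eq:red} and \eqref{eq:inter},
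$$
\tr U-\tr F=\tr(\Delta\sigma U)=\tr(\sigma U\Delta)=\tr(\sigma\Delta U_0)=\tr U_0.
$$
Put $x_k=k/(1-p)$. In the orthonormal basis $(x-x_k)^j$, the operator $f\mapsto\lambda_k(x)f(px+k)$ is triangular with diagonal entries $\lambda_k(x_k)p^j$. So its trace is $\lambda_k(x_k)/(1-p)$. Likewise $\tr U_0=p^{2s}/(1-p)$. Since $\lambda_{p-1}(-1)=p^{2s}$ by \eqref{eq:last}, we obtain
$$
\tr F=\frac1{1-p}\sum_{k=0}^{p-2}\lambda_k(x_k).
$$

The definition of $\Gamma_p$ gives, for integers $x\ge0$ and hence for all $x\in\Z_p$,
$$
\lambda_k(x)=\prod_{i=1}^{2s}\frac{\Gamma_p(\alpha_i+px+k)}{\Gamma_p(\alpha_i)\Gamma_p(1+px+k)}\prod_{\mu_i<k}p(x+\alpha_i').
$$
Fix $k\le p-2$. Note that $px_k+k=x_k$, and put $u_i=\alpha_i+x_k$ and $v_i=\alpha_i'+x_k$. These rational numbers lie in $(-1,1)$, and $pv_i=u_i+\mu_i-k$. Thus $v_i<0$ if $\mu_i<k$, $v_i>0$ if $\mu_i>k$, and $pv_i=u_i$ if $\mu_i=k$. Also $u_i$ is a $p$-adic unit exactly when $\mu_i\ne k$. As $(v_i)$ is a rearrangement of $(u_i)$,
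$$
\prod_{u_i<0}pu_i=\prod_{v_i<0}pv_i=\prod_{\mu_i<k}pv_i\prod_{\mu_i=k,\ u_i<0}u_i.
$$
The quotient $\Gamma_p(u+1)/\Gamma_p(u)$ is $-u$ for a unit $u$, and is $-1$ otherwise. So the last identity can be written as
$$
\prod_{\mu_i<k}pv_i=(-p)^{\nu_k}\prod_{i=1}^{2s}\frac{\Gamma_p(\{u_i\})}{\Gamma_p(u_i)}.
$$
Hence $\lambda_k(x_k)$ is the $k$-th term of the sum in \eqref{eq:Hp}.
\end{proof}

Now fix $c$ and a root of unity $\zeta\in\C_p$ of order $n_0$ prime to $mp$. For $r\ge1$, let $D_r$ be the disc
$$
|q-\zeta|\le p^{-1/(p^{r-1}(p-1))}.
$$
It contains $\zeta\zeta'$ for every $p^r$-th root of unity $\zeta'$, and the union of the $D_r$ is the disc $|q-\zeta|<1$.

\begin{lem}\label{lem:disc}
Let $n=n_0p^r$, and let $\cA$ be the algebra of analytic functions on $D_r$. There is an element $\mathcal G_r\in\cO$ such that, on $D_r$,
$$
\sum_{k=nl}^{nl+n-1}A_k(q)\,q^{mck}=A_l\,\mathcal G_r(l)\qquad(l=0,1,2,\ldots).
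$$
\end{lem}
\begin{proof}
Write $q=\zeta z$ and $t=q^m$. On $D_r$ we have $|z^{p^{r-1}}-1|\le p^{-1/(p-1)}$, and hence $|\Phi_{p^r}(z)|\le1/p$ and $|t^n-1|\le p^{-p/(p-1)}$. So $h=\log t^n$ lies in $\cA$, we have $t^n=e^h$, and $h/(t^n-1)$ has absolute value $1$ everywhere.

We claim that if $n\nmid j$, then $h/(1-t^j)$ lies in $\cA$ and has norm at most $1/p$. If $n_0\nmid j$, this holds because $|1-t^j|=1$ on $D_r$. Otherwise $1-t^j$ is $1-z^{p^v}$ times a function of absolute value $1$, with $v<r$. The quotient is then $\Phi_{p^r}(z)$ times an element of norm at most $1$, which proves the claim.

Since $|(j+1)!|^{-1}\le p^{j/(p-1)}$, the series $\theta(h(x+b))$ is admissible for $b\in\Z_p$. By the claim, so is
\begin{align}
\frac{1-t^je^{h(x+b)}}{1-t^j}=1-\frac{t^jh}{1-t^j}\,(x+b)\,\theta(h(x+b))\qquad(n\nmid j). \label{eq:adm}
\end{align}
Define $\mu_i$ and $\beta_i$ for this $n$, as in Section 3. The identity $q^{m\alpha_i}=t^{-\mu_i}e^{\beta_ih}$ holds on $D_r$, because $m\beta_i\in\Z$. The series \eqref{eq:phi} is a product of quotients of admissible series, so Lemma \ref{lem:prod} supplies $g_0\in\cO$ satisfying \eqref{eq:rec}. The other functions in \eqref{eq:rec} are
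$$
g_j(x)=g_0(x)\prod_{i=1}^{2s}\prod_{k=0}^{j-1}\frac{1-t^{n-\mu_i+k}e^{h(x+\beta_i-1)}}{1-t^{k+1}e^{hx}}\qquad(j<n).
$$
Each denominator is $1-t^{k+1}$ times an admissible series. Each numerator is $1-t^{n-\mu_i+k}$ times an element of $\cO$. For $k\neq\mu_i$ this follows from \eqref{eq:adm}, and for $k=\mu_i$ the element is $(x+\beta_i)\theta(h(x+\beta_i))/\theta(h)$. Finally, $(t^{n-\mu_i};t)_j/(t;t)_j$ is a Gaussian binomial coefficient, hence a polynomial. Thus $g_j\in\cO$. As before $A_{nl+j}(q)=A_lg_j(l)$, and we take $\mathcal G_r=\sum_{j<n}(t^je^{hx})^cg_j$.
\end{proof}

\begin{proof}[Proof of Theorem {\rm\ref{thm:glue}}]
Lemmas \ref{lem:det} and \ref{lem:trace} give the trace and the determinant of $F_p$.

By \eqref{eq:Ublock}, the functions $U\mathcal G_r$ and $\mathcal G_{r+1}$ agree on $D_r$ for $x=0,1,2,\ldots$, and so they are equal there. By \eqref{eq:piU}, we get $F\pi\mathcal G_r=\pi\mathcal G_{r+1}$ on $D_r$. Hence the functions $F^{-r}\pi\mathcal G_r$ fit together to form one analytic function $\mathcal M(q)$ on $|q-\zeta|<1$.

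The operators $U$ and $\pi$ commute with taking Taylor coefficients in $q$. Comparing values at $x=0,1,2,\ldots$ again, we see that the Taylor series of $\mathcal G_1$ at $\zeta$ is $UG_\zeta^{(c)}$. So the Taylor series of $\mathcal M$ at $\zeta$ is $F^{-1}\pi UG_\zeta^{(c)}=\cL_\zeta^{(c)}$. This proves (i), and shows that $\cL_\zeta^{(c)}$ has sum $\mathcal M$.

If $\zeta'$ has order $p^r$ with $r\ge1$, then $\zeta\zeta'$ has order $n_0p^r$. The Taylor series of $\mathcal G_r$ at this point is therefore $G_{\zeta\zeta'}^{(c)}$. Since $F^r\mathcal M=\pi\mathcal G_r$ on $D_r$, we obtain (ii).
\end{proof}

\begin{proof}[Proof of Corollary {\rm\ref{cor:hecke}}]
The characteristic polynomial is given by Theorem \ref{thm:glue} and \eqref{eq:LTYZ}. Let $n=p^r$. At a primitive $n$-th root of unity, the Taylor series of $F_p^r\cL$ is $\pi G_1$, in the notation of Section 3. By \eqref{eq:key}, this is congruent modulo $h^3$ to $S_n(q)\,\pi E_1=S_n(q)\cL(q^{n^2})$.
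\end{proof}

\section{Proof of Theorems \ref{thm:unit} and \ref{thm:sharp}}
In this section $s=2$. Let $n>1$ be prime to $m$, and let $1\le j\le r$. By \eqref{eq:14} and \eqref{eq:even}, we have, modulo $\Phi_{n^j}(q)^2$,
\begin{align}
S_{n^r}(q)\equiv S_{n^j}(q)\,S_{n^{r-j}}(1),\qquad
S_{n^{r-1}}(q^n)\equiv S_{n^{j-1}}(q^n)\,S_{n^{r-j}}(1). \label{eq:two}
\end{align}

\begin{proof}[Proof of Theorem {\rm\ref{thm:unit}}]
Let $\Lambda$ be the unit ball of $\cO_0$ over $\Q_p$. By Lemma \ref{lem:prod}, we have $\lambda_k\equiv A_k\pmod{p\Lambda}$. So for $f\in\Lambda$, the function $Uf$ is congruent modulo $p\Lambda$ to the constant $\sum_{k<p}A_kf(k)$. In particular $U^r1\equiv a_p^r$, by \eqref{eq:RV} modulo $p$, and this is a unit. Induction on $r$ now gives
$$
U^rf=\ell_r\,U^r1+p^rf_r,\qquad f_r\in\Lambda,\quad\ell_r\in\Z_p,\quad\ell_{r+1}\equiv\ell_r\pmod{p^r},
$$
because $Uf_r$ is congruent modulo $p\Lambda$ to a constant multiple of $U^{r+1}1$. Evaluating at $0$ and using \eqref{eq:Ublock}, we see that
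$$
\ell(f)=\lim_{r\to\infty}\frac{U^rf(0)}{U^r1(0)}=\lim_{r\to\infty}\frac{1}{S_{p^r}(1)}\sum_{k=0}^{p^r-1}A_kf(k)
$$
exists for all $f\in\cO_0$.

This functional satisfies $\ell(1)=1$ and $\ell(Uf)=\ell(U1)\ell(f)$, where $\ell(U1)$ is a unit. Also $\ell\Delta=0$, by \eqref{eq:tel}. Hence $\ell F_p=\ell(U1)\ell$ on $\cH$, and so $\ell(U1)=\gamma_p$. This eigenvalue is simple, and thus $\kappa_p=\ell(x^2-b_1x)$ is the unique number in the statement. By \eqref{eq:block} with $n=1$,
$$
\Omega(q)=\ell(\cL(q))=\lim_{r\to\infty}\frac{S_{p^r}(q)}{S_{p^r}(1)},
$$
coefficientwise in $q-1$. Each quotient on the right lies in $1+(q-1)^2\Z_p[[q-1]]$, by \eqref{eq:even}. The same is therefore true of $\Omega$.

Applying $\ell$ to \eqref{eq:hecke}, we find that $\gamma_p^r\Omega(q)-S_{p^r}(q)\Omega(q^{p^{2r}})$ vanishes to order at least $3$ at the zeros of $\Phi_{p^r}(q)$. Weierstrass division in $\Z_p[[q-1]]$ gives \eqref{eq:unit1}.

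Since $\Omega(q)=1+O((q-1)^2)$, it follows that, modulo $\Phi_{p^j}(q)^2$,
$$
S_{p^j}(q)\equiv\gamma_p^j\Omega(q),\qquad S_{p^{j-1}}(q^p)\equiv\gamma_p^{j-1}\Omega(q^p)\qquad(j\ge1).
$$
Together with \eqref{eq:two}, this proves \eqref{eq:unit2} modulo $\Phi_{p^j}(q)^2$ for $j=1,\ldots,r$. These polynomials have no common zeros and their product is $[p^r]^2$, so Weierstrass division finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem {\rm\ref{thm:sharp}}]
We first check that $S_N(\zeta)\ne0$ when $\zeta$ has order $N$ prime to $m$. After a Galois conjugation, $\zeta^m=e^{2\mathrm{i}\vartheta}$, where $2\vartheta$ is the $N$-th part of a full turn. With $\mu_i=\langle-\alpha_i\rangle_N$, the relation \eqref{eq:sums} gives
$$
A_k(\zeta)\zeta^{mk}=\prod_{i=1}^4\prod_{j=0}^{k-1}\frac{\sin((\mu_i-j)\vartheta)}{\sin((j+1)\vartheta)}\qquad(0\le k<N).
$$
This is positive for $k\le\min\mu_i$ and zero otherwise. Hence $S_N(\zeta)\ne0$.

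As $S_N(1)>0$ for all $N\ge1$, the congruences \eqref{eq:two} now show that $\omega_r$ is regular at the zeros of $\Phi_{n^j}(q)$, and that $\omega_r\equiv\omega_j\pmod{\Phi_{n^j}(q)^2}$ for $1\le j\le r$. This proves the congruence of the theorem.

Finally, work at a primitive $n$-th root of unity, with $h$ as in Section 3. There $\omega_1=S_n(q)$ is a unit. By \eqref{eq:14} and \eqref{eq:even},
$$
\frac{\omega_2(q)}{\omega_1(q)}\equiv\frac{S_n(q^{n^2})}{S_n(q^n)}\equiv1-\frac{(n^2-1)d_n}{S_n(1)}\,h^2\pmod{h^3},
$$
and $d_n>0$.
\end{proof}

\section{Concluding remarks and open problems}
We defined $\cH$ and $F_p$ directly from the hypergeometric term. In the fourteen cases they are tied to the modular form by the characteristic polynomial of $F_p$, and for $s>2$ we have computed only its trace and determinant. We have not constructed a comparison with geometry.

\begin{prob}
Identify $\cH$, together with all the maps $F_p$, with a part of the de Rham cohomology of the fibre at $\lambda=1$. Do the series $\cL_\zeta^{(c)}$ then come from the Habiro cohomology, discussed in {\rm\cite{GW}}, of a resolution of that fibre?
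\end{prob}

The exponents $3$ in \eqref{eq:14} and $5$ in \eqref{eq:five} are the gaps between Hodge numbers which, according to \cite{RRV}, govern the classical supercongruences. In our proofs they arise from a vanishing residue and a reflection.

\begin{prob}
Does every Hodge gap of length $e$ in the sense of {\rm\cite{RRV}} give a factorization of the form \eqref{eq:14} modulo $\Phi_n(q)^e$, for a suitable $q$-hypergeometric term?
\end{prob}

Theorem \ref{thm:sharp} concerns one particular $q$-analogue of each of the fourteen series, which leaves the following question.

\begin{prob}
Is there a different $q$-hypergeometric deformation of the series in \eqref{eq:M2} for which \eqref{eq:omega} holds modulo $\prod_{j=1}^r\Phi_{n^j}(q)^3$?
\end{prob}

\end{document}
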